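\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Integral homology of linear groups and coclass families]{On the integral homology of linear groups over $\mathbb{Z}/p^k$ and of coclass families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
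\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
Let $\bG$ be an affine group scheme of finite type over $\Z_p$, for example $SL_m$. We prove that for large $k$ each integral homology group of $\bG(\Z/p^k)$ is the sum of a fixed finite group and cyclic groups of orders $p^{ak+b}$, and we compute the slopes $a$ from the Weil algebra. The same holds along every coclass family of finite $p$-groups, as predicted by a conjecture in coclass theory. We also determine the unstable $K$-groups of $\Z/p^k$ up to groups of bounded order.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime. Away from $p$, the homology of $GL_m(\Z/p^k)$ agrees with that of $GL_m(\F_p)$, which was computed by Quillen \cite{Qu}. At $p$ there is a good deal of stable information, coming from the algebraic $K$-theory of $\Z/p^k$. For fixed $m$ the tools of $K$-theory are not available, and even the case $m=2$ has not been calculated \cite{Me}.

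We study how the homology varies with $k$. For the cyclic group $\Z/p^k$ the orders of the homology groups grow like $p^k$, while $K_{2i-1}(\Z/p^k)$ grows like $p^{ik}$. Our first theorem says that the dependence on $k$ always has this shape.

\begin{lettertheorem}\label{t:A}
Suppose $\bG$ is an affine group scheme of finite type over $\Z_p$, and let $n\geq 1$. There are a finite abelian group $A$, integers $a_1,\dots,a_s\geq 1$ and integers $b_1,\dots,b_s$ such that
\[
 H_n(\bG(\Z/p^k);\Z)\cong A\oplus\bigoplus_{i=1}^s \Z/p^{a_ik+b_i}
\]
for all sufficiently large $k$.
\end{lettertheorem}

We do not assume that $\bG$ is smooth or flat. We call the $a_i$ the \emph{slopes} in degree $n$. They are the lengths of the differentials in a spectral sequence of $\Q_p$-vector spaces, see Theorem \ref{t:general}. For reductive groups there is a closed formula.

\begin{lettertheorem}\label{t:B}
Suppose the generic fiber of $\bG$ is connected and reductive, and let $m_1\leq\dots\leq m_l$ be the degrees of the basic invariant polynomials on its Lie algebra. Then the number of times $a$ occurs as a slope in degree $n$ is the coefficient of $z^at^n$ in
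\[
 \sum_{i=1}^l z^{m_i}\,\frac{t^{2m_i-1}}{1-t^{2m_i}}\prod_{j>i}\frac{1+t^{2m_j-1}}{1-t^{2m_j}}.
\]
\end{lettertheorem}

For example, $H_n(SL_2(\Z/p^k);\Z)$ is eventually independent of $k$ unless $n\equiv 3 \pmod 4$. In that case it has exactly one growing summand, of the form $\Z/p^{2k+b}$.

The same question arises in the classification of finite $p$-groups by coclass. Let $R$ be a finite group, $T$ a $\Z_p[R]$-lattice and $T'\subset T$ a submodule of finite index. Given cocycles $\rho\in Z^2(R,T)$ and $\eta\in Z^2(R,T/T')$, let $S_k$ be the extension
\[
 0\to T/p^kT'\to S_k\to R\to 1
\]
with cocycle $\rho+p^k\eta$. The \emph{coclass families} of Eick and Leedham-Green \cite{ELG,EG} are sequences of this form. A conjecture stated by Dietrich, Eick and Feichtenschlager \cite[\S1]{DEF}, see also \cite[\S1]{Sy}, predicts that invariants such as the cohomology and the Schur multiplier have a single parametrised presentation along each coclass family. We prove this for every integral homology group, and hence for every integral cohomology group.

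\begin{lettertheorem}\label{t:C}
For each $n\geq1$ there are a finite abelian group $A$ and integers $b_1,\dots,b_{s_n}$ such that
\[
 H_n(S_k;\Z)\cong A\oplus\bigoplus_{i=1}^{s_n}\Z/p^{k+b_i}
\]
for all sufficiently large $k$. The numbers $s_n$ are given by
\[
 1+(1+t)\sum_{n\geq1}s_nt^n=\frac1{|R|}\sum_{g\in R}\frac{\det(1+tg\mid T)}{\det(1-t^2g\mid T)}.
\]
\end{lettertheorem}

The slopes in Theorem \ref{t:B} are those of the product of the Eilenberg--Mac Lane spaces $K(\Z/p^{m_ik},2m_i-1)$. Our last theorem realizes this on homotopy groups.

\begin{lettertheorem}\label{t:D}
Suppose the generic fiber of $\bG$ is connected and semisimple, and that $\bG(\Z/p^k)$ is perfect for large $k$. For each $n\geq2$ there are homomorphisms
\[
 \pi_n\big(B\bG(\Z/p^k)^+\big)\longrightarrow\bigoplus_{i\,:\,2m_i-1=n}\Z/p^{m_ik}
\]
whose kernels and cokernels have order bounded independently of $k$.
\end{lettertheorem}

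This applies to $SL_m$ for $m\geq3$. Up to bounded error, the unstable $K$-group $\pi_nBSL_m(\Z/p^k)^+$ is $\Z/p^{ik}$ if $n=2i-1$ with $2\leq i\leq m$, and is zero for all other $n$.

\begin{remark}
We do not compute $A$ or the $b_i$. The meaning of ``sufficiently large'' depends on $n$, and in Theorem \ref{t:A} this cannot be avoided, see Example \ref{ex:wall}.
\end{remark}

\subsection{Main ideas of the proofs}
All the finite groups above are quotients of a fixed compact $p$-adic analytic group by normal subgroups of size about $p^k$. We replace each quotient by the \v Cech nerve of the quotient map and rescale the kernel by $p^{-k}$. The resulting simplicial groups all have the same underlying spaces, and they converge as $k\to\infty$. Cohomology with finite coefficients is continuous in this limit.

The limit forgets the slopes. To recover them we filter analytic cochains by their order of vanishing along the diagonal. A cochain of filtration $j$ is divisible by about $p^{jk}$ at level $k$, so a differential of length $a$ produces a cyclic group of order about $p^{ak}$. Lazard's comparison theorem identifies the spectral sequence of this filtration with that of the Weil algebra.

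This determines the homology up to bounded error. The remaining information is a lattice in a fixed vector space. It can be read off modulo a fixed power of $p$, so it is eventually constant.

\subsection{Relation to earlier work}
Eick and Feichtenschlager \cite{EF} obtained parametrised presentations of $H_1$ and $H_2$ along coclass families. For linear groups there are calculations in low degrees, such as those of Beyl \cite{Be} and of Evens and Friedlander \cite{EvFr}.

Results in all degrees have mostly concerned mod $p$ cohomology. Symonds \cite{Sy} proved that $p$-groups of bounded rank have finitely many mod $p$ cohomology rings. Eventual constancy of this ring was conjectured by Eick and Green \cite{EG} for coclass families and by Garaialde Oca\~na and Guerrero S\'anchez \cite{GG} for $\bG(\Z/p^k)$. These statements count cyclic summands but do not see their orders, and we do not study the ring structure. Closest to our description of the slopes is the work of Browder and Pakianathan \cite{BP}, who found Lie algebra cohomology with coefficients in symmetric powers in the Bockstein spectral sequence of a uniformly powerful $p$-group.

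In the stable case, the growth rate $p^{ik}$ appears in Angeltveit's formula for $|K_{2i-1}(\Z/p^k)|/|K_{2i-2}(\Z/p^k)|$ \cite{An}, and Antieau, Krause and Nikolaus \cite{AKN} give an algorithm for the groups themselves. Our limit is a group-theoretic counterpart of the comparison between $\Z/p^k$ and the square-zero extension $\Z_p\oplus\Z_p[1]$ used by Hahn, Levy and Senger \cite{HLS}. Simplicial models of the Weil algebra go back to Bott \cite{Bo} and to Kamber and Tondeur \cite{KT}. Huber and Kings \cite{HK} combined the Weil algebra with Lazard's theorem to study $p$-adic regulators.

\subsection{Conventions}
The prime $p$ is arbitrary. We put $\bp=p$ for $p$ odd and $\bp=4$ for $p=2$, and we put $p^\infty=0$. Cochains are normalized, and on profinite objects they are continuous unless we say otherwise. A sequence of abelian groups indexed by $k$ is \emph{bounded} if their orders are finite and bounded for large $k$. A sequence of homomorphisms is a \emph{near isomorphism} if the kernels and cokernels are bounded.

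A pro-$p$ group $N$ is \emph{uniform} if it is finitely generated and torsion-free, and $[N,N]$ lies in the closed subgroup $N^{\bp}$ generated by $\bp$-th powers. We use the following facts from \cite[Chapters 4, 6 and 9]{DDMS}. Such a group has a Lie lattice $\fn$ with $[\fn,\fn]\subset\bp\fn$ and a homeomorphism $\exp:\fn\to N$. The group law is given by the Campbell--Hausdorff series $X+Y+\sum_{j\geq2}h_j(X,Y)$, where $h_j$ is homogeneous of degree $j$ and takes values in $\fn$. The element $\exp X$ acts on $\fn$ by $e^{\operatorname{ad}X}$, hence trivially on $\fn/\bp\fn$.

By a theorem of Lazard \cite[V.2.2]{La}, see also \cite[Theorem 5.1.5]{SW}, the ring $H^*(N;\F_p)$ of a uniform group is the exterior algebra on $H^1(N;\F_p)$, which has dimension $\dim N$.

\section{Congruence families}
In this section we define a class of sequences of finite groups which contains the examples above, and we state a general theorem about it.

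\subsection{Definition and examples}
Fix the following data:
\begin{itemize}
\item a compact $p$-adic analytic group $\Pi$;
\item an open normal uniform subgroup $N$, with Lie lattice $\fn$;
\item a finite abelian normal $p$-subgroup $M$ of $\Pi$;
\item a continuous $\Pi$-equivariant homomorphism $\lambda:(\fn,+)\to M$.
\end{itemize}
Since $N$ is torsion-free we have $N\cap M=1$, so $N$ and $M$ commute. Choose $k_1\geq2$ such that $p^{k_1}$ kills $M$. For $k_1\leq k\leq\infty$ and $X,Y\in\fn$ define
\[
 X*_kY=X+Y+\sum_{j\geq2}p^{k(j-1)}h_j(X,Y),\qquad \iota_k(X)=\exp(p^kX)\lambda(X).
\]
Then $*_k$ is a group law on $\fn$, and $X*_kY\equiv X+Y$ modulo $p^k\fn$. Hence $\iota_k:(\fn,*_k)\to\Pi$ is an equivariant homomorphism. For finite $k$ it is injective, and its image $K_k$ is open and normal.

\begin{defn}
The \emph{congruence family} associated with $(\Pi,N,M,\lambda)$ is the sequence of finite groups $\Gamma_k=\Pi/K_k$, for $k_1\leq k<\infty$.
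\end{defn}

For $M=1$ these are the quotients $\Pi/N^{p^k}$.

\begin{example}\label{ex:coclass}
The groups $S_k$ form a congruence family. Let $\Pi$ be the extension of $R$ by $T\oplus T/T'$ with cocycle $(\rho,\eta)$. The map $T\oplus T/T'\to T/p^kT'$ given by $(x,y)\mapsto x+p^ky$ extends to a surjection $\Pi\to S_k$ with kernel $\{(p^kX,-X+T') : X\in T\}$. So we can take $N=T$, $M=T/T'$ and $\lambda(X)=-X+T'$.
\end{example}

\begin{prop}\label{p:scheme}
Suppose $\bG$ is an affine group scheme of finite type over $\Z_p$. There are a congruence family with $\Pi=M\rtimes\bG(\Z_p)$ and an integer $c$ such that $\bG(\Z/p^k)\cong\Gamma_{k-2c}$ for large $k$.
\end{prop}

\begin{proof}
The generic fiber of $\bG$ is smooth, because $\Q_p$ has characteristic $0$. For an affine $\Z_p$-scheme of finite type with smooth generic fiber, \cite[Lemme 1]{El} provides a constant $c$ such that for large $k$ every point over $\Z/p^k$ agrees modulo $p^{k-c}$ with a point over $\Z_p$. We are free to increase $c$.

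Let $\omega$ be the conormal module of the identity section, and put $\fl=\Hom(\omega,\Z_p)$ and $M=\Hom(\omega,\Z/p^c)$. For $k\geq2c$ the ideal $p^{k-c}\Z/p^k$ has square zero, so $M$ is the kernel of $\bG(\Z/p^k)\to\bG(\Z/p^{k-c})$. This identification is compatible with conjugation by $\bG(\Z_p)$. We obtain a surjection
\[
 \Pi=M\rtimes\bG(\Z_p)\to\bG(\Z/p^k).
\]

The closure of the generic fiber in $\bG$ is a flat group scheme with the same $\Z_p$-points and the same $\fl$, and it is a closed subgroup of some $GL_m$. The matrix exponential shows that for large $j$ the kernel of $\bG(\Z_p)\to\bG(\Z/p^j)$ is the uniform group $\exp(p^j\fl)$, and that $\exp(p^jX)\equiv1+p^jX$ modulo $p^{2j-1}$. Increase $c$ so that this holds for $j\geq c$. For $k>2c$, the kernel of our surjection then consists of the pairs
\[
 (-X \bmod p^c,\ \exp(p^{k-c}X)),\qquad X\in\fl.
\]
The group $N=\exp(p^c\fl)$ acts trivially on $M$, so it is normal in $\Pi$. With $\lambda(p^cX)=-X\bmod p^c$, the kernel is $K_{k-2c}$.
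\end{proof}

\subsection{The Weil spectral sequence}
Let $\fg=\fn\otimes\Q_p$. The Weil algebra of $\fg$ is
\[
 W=\Lambda\fg^*\otimes S\fg^*,
\]
with exterior generators in degree $1$ and symmetric generators in degree $2$. Its differential is the sum of the Chevalley--Eilenberg differential with coefficients in $S\fg^*$ and the Koszul differential, which sends each exterior generator to the corresponding symmetric one. The cohomology of $W$ is $\Q_p$, in degree $0$.

The filtration $F^jW=\Lambda\fg^*\otimes S^{\geq j}\fg^*$ gives a spectral sequence in which $d_a$ raises the filtration by $a$. In total degree $n$ its first page is
\[
 E_1^n(W)=\bigoplus_{j}H^{n-2j}(\fg;S^j\fg^*).
\]
The Lie algebra $\fg$ acts trivially on this page, and hence so does $N$. Thus $\Pi$ acts through a finite group, and the invariants $E_a(W)^\Pi$, for $a\geq1$, again form a spectral sequence. Its $E_\infty$ term is $\Q_p$. Define
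\[
 \mu(n,a)=\operatorname{rank}\big(d_a:E_a^n(W)^\Pi\to E_a^{n+1}(W)^\Pi\big).
\]

\begin{thm}\label{t:general}
Suppose $(\Gamma_k)$ is a congruence family, and let $n\geq1$. There are a finite abelian group $A$ and integers $b_{a,i}$ such that
\[
 H_n(\Gamma_k;\Z)\cong A\oplus\bigoplus_{a\geq1}\ \bigoplus_{i=1}^{\mu(n,a)}\Z/p^{ak+b_{a,i}}
\]
for all sufficiently large $k$.
\end{thm}

We prove this in Section \ref{s:compare}.

\begin{example}\label{ex:wall}
Let $p$ be odd and let $\bG=\mathbb G_a\rtimes\mathbb G_m$. Wall \cite{Wa} computed the homology of split metacyclic groups. For $j$ divisible by $p-1$, the $p$-part of $H_{2j-1}(\bG(\Z/p^k);\Z)$ is
\[
 \Z/p^{k-1}\oplus\Z/p^{\min(k,\,1+v_p(j))}\oplus\bigoplus_{0<i<j,\ (p-1)\mid i}\Z/p^{\min(k-1,\,v_p(i))}.
\]
There is a single slope, equal to $1$. The other summands become constant only when $k>v_p(j)$, so no lower bound on $k$ works in all degrees at once.
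\end{example}

\section{A limit of classifying spaces}
In this section we construct a cochain complex $D_\infty$ which is the limit of the cochains on the groups $\Gamma_k$.

For $k_1\leq k\leq\infty$, let $\Pi_n^{(k)}$ be the space $\fn^n\times\Pi$ with the multiplication
\[
 (X_1,\dots,X_n,g)(Y_1,\dots,Y_n,g')=(X_1*_k{}^gY_1,\dots,X_n*_k{}^gY_n,\ gg').
\]
For finite $k$, the map $(X,g)\mapsto(g,\iota_k(X_1)g,\dots,\iota_k(X_n)g)$ identifies this group with the $(n+1)$-fold fiber product of $\Pi$ over $\Gamma_k$. So $\Pi^{(k)}_\bullet$ is a simplicial group. The degeneracies repeat an $X_i$ or insert $0$, the face $d_i$ omits $X_i$ for $i\geq1$, and
\[
 d_0(X,g)=\big(X_2*_k(-X_1),\dots,X_n*_k(-X_1),\ \iota_k(X_1)g\big).
\]
All these maps converge uniformly as $k\to\infty$. Hence the same formulas make $\Pi_\bullet^{(\infty)}$ a simplicial profinite group.

Let $B_k$ be the diagonal of the levelwise nerve of $\Pi_\bullet^{(k)}$, so that its space of $n$-simplices is $(\fn^n\times\Pi)^n$. Put
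\[
 D_k=C^*(B_k;\Z_p),\qquad k_1\leq k\leq\infty.
\]
The underlying graded module of $D_k$ does not depend on $k$.

\begin{lemma}\label{l:cech}
For finite $k$, the map $B_k\to B\Gamma_k$ is a weak equivalence of simplicial sets and induces an isomorphism $H^*(\Gamma_k;\Z_p)\cong H^*(D_k)$.
\end{lemma}

\begin{proof}
For each $q$, the simplicial space $(\Pi^{(k)}_\bullet)^q$ is the \v Cech nerve of $\Pi^q\to\Gamma_k^q$. A section of this map gives a continuous simplicial homotopy equivalence with the constant object $\Gamma_k^q$. Both claims follow on passing to the diagonal.
\end{proof}

An element $f$ of $D_\infty/p^r$ is a locally constant function on a compact space. By uniform convergence, its coboundaries in $D_k/p^r$ and in $D_\infty/p^r$ agree for large $k$.

\begin{prop}\label{p:continuity}
Each $H^m(D_\infty)$ is a finitely generated $\Z_p$-module. Given $m$ and $r$, there are isomorphisms
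\[
 \sigma_k:H^m(D_\infty/p^r)\xrightarrow{\ \cong\ }H^m(D_k/p^r)
\]
for large $k$, such that each cocycle $f\in D^m_\infty/p^r$ satisfies $\sigma_k[f]=[f]$ for large $k$.
\end{prop}

\begin{proof}
Let $\cU$ be a nonprincipal ultrafilter on the set of finite $k\geq k_1$. Sending a cochain to the constant sequence defines a chain map to the ultraproduct,
\[
 \sigma:D_\infty/p^r\to\prod\nolimits_{\cU}D_k/p^r.
\]
We claim that it is a quasi-isomorphism. Ultraproducts are exact, so we may assume $r=1$. By the Eilenberg--Zilber theorem it suffices to show that for each $n$ the analogous map
\[
 C^*(\Pi_n^{(\infty)};\F_p)\to\prod\nolimits_{\cU}C^*(\Pi_n^{(k)};\F_p)
\]
is a quasi-isomorphism.

The subset $U^{(k)}=\fn^n\times N$ is a normal subgroup of $\Pi_n^{(k)}$ with quotient $\Pi/N$. It is a finitely generated torsion-free pro-$p$ group. It maps homomorphically onto the abelian group $(\fn/\bp\fn)^n\times N/N^{\bp}$, and the kernel is generated by $\bp$-th powers. So $U^{(k)}$ is uniform, of dimension independent of $k$.

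Choose a basis of the space of continuous homomorphisms $U^{(\infty)}\to\F_p$. For large $k$ the same functions are homomorphisms on $U^{(k)}$, and by counting dimensions they form a basis of $H^1(U^{(k)};\F_p)$. The formula for a cup product of $1$-cochains does not involve the group law. By Lazard's theorem, one finite list of cochains therefore represents a basis of $H^*(U^{(k)};\F_p)$ for all large $k\leq\infty$. This proves the claim with $U^{(k)}$ in place of $\Pi^{(k)}_n$.

Now use the Hochschild--Serre filtration \cite[Chapter II]{HS}, whose $s$-th step consists of the cochains that depend on their last $s$ arguments only through $\Pi/N$. It does not depend on $k$. Restricting the other arguments to $U^{(k)}$ identifies the first page with $C^s(\Pi/N;H^t(U^{(k)};\F_p))$. Our map is an isomorphism on this page, and the claim follows.

The same spectral sequences show that $H^m(D_\infty/p^r)$ is finite. As $D_\infty$ is degreewise $p$-complete and torsion-free, $H^m(D_\infty)$ is finitely generated.

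Finally, choose a cocycle representing each element of $H^m(D_\infty/p^r)$. For large $k$ these choices define a homomorphism $\sigma_k$, and the last assertion holds because each coboundary relation persists for large $k$. The set of $k$ for which $\sigma_k$ is bijective belongs to every nonprincipal ultrafilter, so it is cofinite.
\end{proof}

\section{A spectral sequence from analytic cochains}
In this section we realize the Weil spectral sequence by functions which can be evaluated on $B_k$.

\subsection{Germs along the diagonal}
We need Lazard's comparison theorem in the following form. See \cite[V.2.3.10 and V.2.4.10]{La}, and \cite[\S4]{HK} or \cite{Ta} for the description by differentiation.

\begin{thm}[Lazard]\label{t:lazard}
Let $H$ be a compact $p$-adic analytic group with Lie algebra $\mathfrak h$. The inclusion of locally analytic into continuous $\Q_p$-valued cochains on $H$ is a quasi-isomorphism. The chain map
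\[
 (\tau f)(Z_1,\dots,Z_q)=\sum_{w\in\Sigma_q}\operatorname{sgn}(w)\,\frac{\partial^q}{\partial t_1\cdots\partial t_q}\Big|_{t=0}f(\exp t_1Z_{w(1)},\dots,\exp t_qZ_{w(q)})
\]
induces an isomorphism from locally analytic cohomology onto $H^*(\mathfrak h;\Q_p)^H$.
\end{thm}

The map $\tau$ depends only on germs at the identity, is natural in $H$, and takes cup products to wedge products.

Put $G=\Pi/M$, and regard $N$ as a subgroup of $G$. Embed $G$ diagonally in $G^{n+1}$. Let $\cA^{n,q}$ be the algebra of germs along $G^q$ of locally analytic functions $(G^{n+1})^q\to\Q_p$. This is a bicosimplicial algebra, on which $G$ acts by conjugation. Let $F^j\cA^{n,q}$ consist of the germs vanishing to order at least $j$ along $G^q$. We write $\cW$ for the cochain complex of the diagonal of $\cA$. It is a filtered differential graded algebra.

Near the diagonal of $G^{n+1}$ we use the coordinates
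\[
 (Y,g)\mapsto(g,\exp(Y_1)g,\dots,\exp(Y_n)g).
\]
Taking leading terms in $Y$ identifies $\gr^j\cA^{n,q}$ with the locally analytic functions on $(\fn^n\times G)^q$ which are homogeneous polynomials of degree $j$ in the $\fn$-variables. On leading terms the group law becomes that of the semidirect product $G_n=\fn^n\rtimes G$, with $\fn^n$ abelian, and the face $d_0$ becomes $(Y,g)\mapsto(Y_2-Y_1,\dots,Y_n-Y_1,g)$. Thus $G_\bullet=\Pi^{(\infty)}_\bullet/M$, and pullback is a map of differential graded algebras
\[
 \gr\cW=\bigoplus_j\gr^j\cW\to D_\infty\otimes\Q_p.
\]

\begin{lemma}\label{l:graded}
For each $n$, the map $\gr\cA^{n,\bullet}\to C^*(\Pi^{(\infty)}_n;\Q_p)$ is a quasi-isomorphism, and $\tau$ identifies $H^*(\gr\cA^{n,\bullet})$ with $H^*(\fg^n\rtimes\fg;\Q_p)^G$. Consequently $H^*(\gr\cW)\cong H^*(D_\infty)\otimes\Q_p$ as rings.
\end{lemma}

\begin{proof}
For a locally analytic cochain $f$ on $G_n$, let $\pi_jf$ be the degree $j$ part of its Taylor expansion in the $\fn$-variables. The group law of $G_n$ is linear in those variables, so $\pi_j$ is a chain map. It is the identity on $\gr^j\cA^{n,\bullet}$ and zero on the other summands. Hence $H^*(\gr\cA^{n,\bullet})$ injects into the locally analytic cohomology of $G_n$.

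If $f$ is a $q$-cocycle, then $\tau$ kills $f-\sum_{j\leq q}\pi_jf$, because $\tau$ takes only $q$ derivatives. By Theorem \ref{t:lazard} this difference is a coboundary. So the injection is also surjective.

Now apply Theorem \ref{t:lazard} to $G_n$ and to $\Pi^{(\infty)}_n$. They have the same Lie algebra $\fg^n\rtimes\fg$. The subgroups $\fn^n$, $N$ and $M$ act trivially on its cohomology, so both groups have the same invariants as $G$. The last statement follows from the Eilenberg--Zilber theorem.
\end{proof}

\subsection{Comparison with the Weil algebra}
\begin{prop}\label{p:weil}
From the first page on, the spectral sequence of the filtered complex $\cW$ is isomorphic to $E_*(W)^\Pi$. The isomorphism is multiplicative on the first page.
\end{prop}

\begin{proof}
Let $C=\Lambda\fg^*$ be the Chevalley--Eilenberg algebra of $\fg$. The Chevalley--Eilenberg algebra of $\fg^{n+1}$ is $C^{\otimes(n+1)}$. We filter it by powers of the kernel of the multiplication map to $C$, which is restriction to the diagonal. The associated graded is the Chevalley--Eilenberg algebra of $\fg^n\rtimes\fg$. Let $\Omega$ be the normalized total complex of the cosimplicial algebra $C^{\otimes(\bullet+1)}$. We use three filtered $G$-equivariant maps
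\[
 \cW\to\Tot\cA\xrightarrow{\ \tau\ }\Omega\xrightarrow{\ \kappa\ }W,
\]
each of which is multiplicative on first pages.

The first is the Eilenberg--Zilber map, which is a quasi-isomorphism on each $\gr^j$. The second is filtered, because a function vanishing to order $j$ along the diagonal is killed at the identity by a derivative involving fewer than $j$ transverse directions. Its associated graded is the map $\tau$ for the groups $G_n$.

To define $\kappa$, let $I=\ker(C\otimes C\to C)$. In cosimplicial degree $n$ the complex $\Omega$ is $I^{\otimes_Cn}$, so $\Omega$ is the algebra of noncommutative differential forms on $C$. The Weil algebra is the algebra of graded commutative differential forms on $C$, with $I/I^2=C\otimes S^1\fg^*$. Let $\kappa$ be the quotient map. It sends $I^{\otimes_Cn}$ onto $C\otimes S^n\fg^*$ and kills the part of filtration greater than $n$, so it is filtered.

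With only its cosimplicial differential, $\gr\Omega$ is the tensor product of $C$ with the cobar complex of the exterior coalgebra $\Lambda\fg^*$. By Koszul duality, the weight $j$ part of this cobar complex has cohomology only in degree $j$, where it is the quotient $S^j\fg^*$ of $(\fg^*)^{\otimes j}$. Hence $\gr\kappa$ is a quasi-isomorphism.

Now filter $\gr^j\Tot\cA$ and $\gr^j\Omega$ by the cosimplicial degree $n$. By Lemma \ref{l:graded}, $\tau$ maps the first page of the former isomorphically onto the $G$-invariants of the first page of the latter. Since $G$ acts there through a finite group, the same holds on all later pages. It follows that $H^*(\gr^j\cW)\to H^*(\gr^jW)$ is injective, that its image has only trivial composition factors, and that its cokernel has none. The target is a semisimple $G$-module, so the image is $H^*(\gr^jW)^G$. Thus $E_1(\cW)\cong E_1(W)^\Pi$, and the later pages follow.
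\end{proof}

\subsection{Rescaling}
Reduction modulo $M$ gives a map of simplicial groups $\Pi^{(k)}_\bullet\to G^{\bullet+1}$. In our coordinates it is $(X,g)\mapsto(p^kX,gM)$. So a given element of $\cW$ can be pulled back to $B_k$ for large finite $k$, and pullback commutes with the differential.

For $f\in F^j\cW$, let $f_k\in D_k\otimes\Q_p$ be $p^{-jk}$ times the pullback of $f$. Let $f_\infty\in D_\infty\otimes\Q_p$ be the image of its leading term in $\gr^j\cW$. This notation depends on $j$, which will always be specified.

\begin{lemma}\label{l:rescale}
The functions $f_k$ converge uniformly to $f_\infty$. If $u\in F^j\cW$ and $v=du\in F^{j+a}\cW$ with $a\geq1$, then $du_k=p^{ak}v_k$ for all large $k\leq\infty$.
\end{lemma}

\begin{proof}
By compactness, finitely many charts on which $f$ is a convergent power series cover the diagonal. So $f$ differs from its leading term by $O(|Y|^{j+1})$, uniformly in $g$. Substituting $Y=p^kX$ gives the first statement. The second is the definition of $u_k$ and $v_k$ for finite $k$, and follows for $k=\infty$ by taking the limit.
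\end{proof}

\section{A comparison of integral complexes}\label{s:compare}
In this section we combine the two previous sections and prove Theorems \ref{t:A}, \ref{t:B} and \ref{t:C}.

Let $L$ be a nonnegatively graded $\Z_p$-module, finitely generated and free in each degree. Suppose it carries differentials $\delta_k$ whose matrix entries are fixed polynomials over $\Z_p$, without constant term, evaluated at $p^k$. In particular $\delta_\infty=0$.

\begin{prop}\label{p:lattice}
Suppose given chain maps $\phi_k:(L,\delta_k)\to D_k$ for all large $k\leq\infty$, such that $\phi_k(x)\to\phi_\infty(x)$ uniformly for each $x\in L$. Suppose that $\phi_\infty$ induces an isomorphism $L^m\otimes\Q_p\cong H^m(D_\infty)\otimes\Q_p$ for $m\leq n_0$. Then the following hold.
\begin{enumerate}
\item There are submodules $\Lambda^m\subset L^m$ of finite index, for $m\leq n_0$, and finite groups $A^m$, all independent of $k$, with this property: for large $k$ and $m<n_0$ we have $\delta_k\Lambda^m\subset\Lambda^{m+1}$ and
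\[
 H^m(D_k)\cong A^m\oplus H^m(\Lambda,\delta_k).
\]
\item The maps $H^m(\phi_k)$ are a near isomorphism for $m<n_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $D_k$ has finitely generated cohomology over the principal ideal domain $\Z_p$. So it receives a quasi-isomorphism from a degreewise finite direct sum of complexes of the forms $\Z_p$ and $\Z_p\xrightarrow{p^i}\Z_p$ with $i\geq1$. Everything is torsion-free, so this remains a quasi-isomorphism modulo any power of $p$. We replace $D_k$ by this sum and lift $\phi_k$ up to homotopy. This does not change any induced map on cohomology, with or without coefficients.

Choose $e$ such that $p^e$ kills the torsion in $H^m(D_\infty)$ for $m\leq n_0+1$, and put $\phi'_k=p^e\phi_k$. Then choose $r>e$ such that $p^{r-1}$ kills the cokernel of
\[
 \phi'_\infty:L^m\to H^m(D_\infty)/\text{torsion}
\]
for $m\leq n_0$. Write $D_k=P_k\oplus Q_k$, where $Q_k$ is the sum of the two-term complexes with $i<r$. The differential of $P_k$ vanishes modulo $p^r$, so
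\[
 H^m(D_k/p^r)=P_k^m/p^r\oplus H^m(Q_k/p^r).
\]
The first summand is free over $\Z/p^r$, and the second is killed by $p^{r-1}$.

Let $m\leq n_0$ and let $k$ be large. For $k=\infty$, the module $P_\infty^m$ is $H^m(D_\infty)$ modulo torsion, and $H^m(Q_\infty/p^r)$ is killed by $p^e$. By Proposition \ref{p:continuity} and uniqueness of cyclic decompositions, $P_k^m$ has the same rank as $L^m$, and $H^m(Q_k/p^r)\cong H^m(Q_\infty/p^r)$. We also have $H^0(Q_k)=0$ and
\[
 H^m(Q_k/p^r)\cong H^m(Q_k)\oplus H^{m+1}(Q_k).
\]
By induction on $m$, the finite group $A^m=H^m(Q_k)$ is independent of $k$.

Since $\delta_k\equiv0$ modulo $p^r$, the map $\phi_k$ induces a homomorphism $L^m\to H^m(D_k/p^r)$. Let $\Lambda^m$ be the kernel of $p^e$ times this homomorphism. As cochains, $\phi_k(x)$ and $\phi_\infty(x)$ agree modulo $p^r$ for large $k$. So Proposition \ref{p:continuity} shows that $\Lambda^m$ is the same for all large $k\leq\infty$. Let $\Phi_k:L\to P_k$ be the component of $\phi_k'$ in $P_k$. As $p^e$ kills $H^m(Q_k/p^r)$, we have
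\[
 \Lambda^m=\Phi_k^{-1}(p^rP^m_k).
\]

The map $\Phi_k:L^m\to P_k^m$ is given by a square matrix. Its Smith normal form shows that $\Lambda^m\subset pL^m$ if and only if all the diagonal entries divide $p^{r-1}$. This holds for $k=\infty$ by the choice of $r$, and therefore for all large $k$. Hence $\Phi_k$ maps $\Lambda^m$ isomorphically onto $p^rP_k^m$. Since $\Phi_k$ is a chain map, in degrees at most $n_0$ it identifies $(\Lambda,\delta_k)$ with $p^rP_k\cong P_k$. This proves (1).

In the same degrees $\Phi_k$ is injective with bounded cokernel, and $H^m(Q_k)$ is bounded. So $H^m(\phi'_k)$ is a near isomorphism for $m<n_0$. The map $H^m(\phi_k)$ has a smaller kernel and a larger image, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The kernel of $\Gamma_k\to\Pi/NM$ is a $p$-group, so the prime-to-$p$ part of $H_n(\Gamma_k;\Z)$ is independent of $k$. By Lemma \ref{l:cech} and universal coefficients, the $p$-part is isomorphic to $H^{n+1}(D_k)$.

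Write $E_a(\cW)=Z_a/B_a$, where $Z_a$ and $B_a$ are the usual subspaces of $E_1(\cW)$. For each $a\geq1$ choose a bihomogeneous basis of $Z_a/Z_{a+1}$, and represent each basis element by some $u\in F^j\cW$ with $v=du\in F^{j+a}\cW$. We call $(u,v)$ a pair of length $a$. The leading terms of the $v$ of length $a$ form a basis of $B_{a+1}/B_a$.

By Proposition \ref{p:weil}, there are $\mu(m,a)$ pairs of length $a$ with $u$ in degree $m$. Moreover $E_1(\cW)$ is finite-dimensional in each degree and $E_\infty(\cW)=\Q_p$. So $1$ and the leading terms of all the $u$ and $v$ form a basis of $E_1(\cW)$. By Lemma \ref{l:graded}, the cocycles $1$, $u_\infty$ and $v_\infty$ give a basis of $H^*(D_\infty)\otimes\Q_p$.

Put $n_0=n+2$, and keep the finitely many pairs with $u$ in degree at most $n_0$. Multiply each pair by a power of $p$, so that $u_k$ and $v_k$ take values in $\Z_p$ for all large $k\leq\infty$. Let $L$ be free on $1$ and these $u$ and $v$, with $\delta_ku=p^{ak}v$ and $\delta_kv=\delta_k1=0$. By Lemma \ref{l:rescale}, the maps
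\[
 \phi_k(1)=1,\qquad \phi_k(u)=u_k,\qquad\phi_k(v)=v_k
\]
satisfy the hypotheses of Proposition \ref{p:lattice}.

It remains to compute $H^{n+1}(\Lambda,\delta_k)$. This group is finite, so it is the torsion subgroup of the cokernel of $\delta_k:\Lambda^n\to\Lambda^{n+1}$. In fixed bases, each minor of this map is a polynomial in $p^k$ with coefficients in $\Q_p$. The valuation of a nonzero such polynomial has the form $\alpha k+\beta$ for large $k$, with $\alpha$ and $\beta$ integers. The same is then true of the minimal valuation of the $i\times i$ minors. Taking successive differences, the elementary divisors have the form $p^{a_ik+b_i}$ for large $k$.

Replacing the lattices $\Lambda$ by $L$ changes the minimal valuations by bounded amounts, so it does not change the $a_i$. For $L$, the elementary divisors are the numbers $p^{ak}$, each repeated $\mu(n,a)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
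Combine Proposition \ref{p:scheme} and Theorem \ref{t:general}. The shift from $k$ to $k-2c$ changes only the $b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The generic fiber of $\bG$ is connected and its Lie algebra acts trivially on $E_1(W)$, so $\Pi$ acts trivially. We use the transgression theorem of Cartan and Chevalley for a reductive Lie algebra in characteristic $0$ \cite[Chapter VI]{GHV}. It gives generators $c_i\in(S^{m_i}\fg^*)^\fg$ of the invariant polynomials and elements $x_i\in W^{2m_i-1}$ with $dx_i=c_i$, such that
\[
 \Lambda(x_1,\dots,x_l)\otimes\Q_p[c_1,\dots,c_l]\to W
\]
is an isomorphism on first pages. Here $x_i$ has filtration $0$ and $c_i$ has filtration $m_i$.

Consider the elements $u=x_ic_i^sw$, where $s\geq0$ and $w$ is a monomial in the $x_j$ and $c_j$ with $j>i$. We have
\[
 du=c_i^{s+1}w-x_ic_i^s\,dw.
\]
Since $m_j\geq m_i$ for $j>i$, the filtration of $du$ exceeds that of $u$ by exactly $m_i$. The second term is a combination of other elements $u$. So $1$, the $u$, and the leading terms of the $du$ form a basis of the first page. Hence $\mu(n,a)$ is the number of $u$ of degree $n$ with $m_i=a$, and counting them gives the stated series.
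\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Apply Theorem \ref{t:general} to Example \ref{ex:coclass}. The Lie algebra $\fg=T\otimes\Q_p$ is abelian, so $E_1(W)^\Pi=W^R$ and $d_1$ is the Koszul differential. This complex has cohomology $\Q_p$, so all the slopes equal $1$. With $s_n=\mu(n,1)$, the Poincar\'e series of $W^R$ is $1+(1+t)\sum s_nt^n$. Molien's formula for the same series gives the right hand side.
\end{proof}

\section{Unstable $K$-groups}
In this section we map $B_k$ to a product of Eilenberg--Mac Lane spaces and prove Theorem \ref{t:D}. Cochains on simplicial sets without a topology are ordinary cochains.

For $m,e\geq1$, let $Y(m,e)$ be the simplicial abelian group whose $n$-simplices are the pairs $(x,c)$ of $\Z_p$-valued cochains on $\Delta^n$, of degrees $2m-1$ and $2m$, with $dx=p^ec$. Projection to $c$ gives a fibration
\[
 K(\Z_p,2m-1)\to Y(m,e)\to K(\Z_p,2m),
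\]
and $Y(m,e)$ is a $K(\Z/p^e,2m-1)$. It carries tautological cochains $x$ and $c$. Let $L(m,e)$ be the free $\Z_p$-complex with basis $c^s$ and $xc^s$, for $s\geq0$, and differential $xc^s\mapsto p^ec^{s+1}$. Cup products give a chain map $L(m,e)\to C^*(Y(m,e);\Z_p)$.

\begin{lemma}\label{l:EM}
Let $Y_k=\prod_iY(m_i,m_ik)$ and $L_k=\bigotimes_iL(m_i,m_ik)$. The map $L_k\to C^*(Y_k;\Z_p)$ given by ordered cup products is a near isomorphism on cohomology in each degree. Each $H_n(Y_k;\Z)$ has a bounded number of generators.
\end{lemma}

\begin{proof}
Consider first one factor $Y(m,e)$, and the Serre spectral sequence with $\Z_p$-coefficients of the fibration above. Its $E_2$ term does not depend on $e$. The spaces $K(\Z_p,n)$ and $K(\Z,n)$ have the same $\Z_p$-cohomology. So in each bidegree $E_2$ is finitely generated and contains the span of the classes $c^s$ and $xc^s$ with finite index.

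We have $d_{2m}(xc^s)=p^ec^{s+1}$. Every differential in another bidegree or on another page has a subquotient of a fixed finite group as its source or its target. It follows that $H^n(Y(m,e);\Z_p)$ is bounded unless $n=2ms$. For $n=2ms>0$, the class $c^s$ generates a subgroup of bounded index, whose order is $p^e$ up to a bounded factor. This proves the lemma for one factor. The general case follows from the K\"unneth theorem applied to the mapping cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
By Proposition \ref{p:scheme} it is enough to treat the groups $\Gamma_k$, since shifting $k$ changes the target by a near isomorphism.

By Proposition \ref{p:weil} and the proof of Theorem \ref{t:B}, the ring $E_1(\cW)$ is the tensor product of an exterior algebra and a polynomial algebra, and $d_{m_i}$ takes the $i$-th exterior generator to the $i$-th polynomial generator. Represent the exterior generators by elements $x_i\in F^0\cW$ with $c_i=dx_i\in F^{m_i}\cW$. The leading term of $c_i$ is the $i$-th polynomial generator modulo products of generators of lower degree. By Lemma \ref{l:graded}, the classes of $x_{i,\infty}$ and $c_{i,\infty}$ therefore freely generate $H^*(D_\infty)\otimes\Q_p$ as a graded commutative algebra.

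Multiply each $x_i$ by a power of $p$, so that $x_{i,k}$ and $c_{i,k}$ lie in $D_k$ for all large $k\leq\infty$. By Lemma \ref{l:rescale} we have $dx_{i,k}=p^{m_ik}c_{i,k}$. Ordered cup products of these cochains define chain maps $L_k\to D_k$ which satisfy the hypotheses of Proposition \ref{p:lattice} for every $n_0$. So they are near isomorphisms on cohomology.

The same cochains define a map of simplicial sets $f_k:B_k\to Y_k$, and they are the pullbacks of the tautological cochains. By Lemmas \ref{l:cech} and \ref{l:EM}, $f_k$ is a near isomorphism on $\Z_p$-cohomology in each degree. The reduced integral homology groups of both spaces are finite, and their prime-to-$p$ parts are independent of $k$. So $f_k$ is a near isomorphism on integral homology.

Since $\fg$ is semisimple, all $m_i$ are at least $2$ and $Y_k$ is $2$-connected. Hence $f_k$ factors up to homotopy through the simply connected space $X_k=B\Gamma_k^+$. The homotopy fiber $F_k$ of $X_k\to Y_k$ is simply connected. Consider the relative Serre spectral sequence
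\[
 E^2_{s,t}=H_s(Y_k;\widetilde H_{t-1}(F_k))\Longrightarrow H_{s+t}(Y_k,X_k),
\]
whose abutment is bounded in each degree. The term $E^2_{0,n+1}=\widetilde H_n(F_k)$ receives differentials only from terms involving $\widetilde H_t(F_k)$ with $t<n$. The groups $H_s(Y_k)$ have boundedly many generators. By induction on $n$, each $\widetilde H_n(F_k)$ is bounded.

Simply connected spaces with bounded reduced homology in each degree have bounded homotopy groups, by Serre's argument. Indeed, if they are $(n-1)$-connected then $\pi_n$ is bounded by the Hurewicz theorem. Only finitely many spaces $K(\pi_n,n-1)$ occur, so the $n$-connected covers again have bounded reduced homology, and we continue by induction. Thus each $\pi_n(F_k)$ is bounded, and $\pi_n(X_k)\to\pi_n(Y_k)$ is a near isomorphism.
\end{proof}

\end{document}
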